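\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremannounce}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\Ko}{K^{\circ}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\begin{document}
\title{$K$-theory of non-abelian locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clausen and Braunling computed the $K$-theory of locally compact abelian groups and of locally compact modules over rings of integers. We remove commutativity. With extensions as exact sequences and open embeddings as weak equivalences, the $K$-theory of all locally compact groups is the cofiber of the Lie algebra functor on compact Lie groups. It splits into Clausen's spectrum and suspension spectra indexed by the non-abelian finite simple groups and the non-compact simple Lie algebras. It follows that Haar measure is the universal determinant functor for solvable groups, but not in general. We also prove that a $p$-adic Lie group, with all its automorphisms, has the same class as its Lie algebra.
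\end{abstract}
\maketitle

\section{Introduction}

Write $\cat{LCA}$ for the exact category of locally compact abelian groups. Its $K$-theory is known.

\begin{theoremannounce}[Clausen]
There is a fiber sequence $K(\mathbb Z)\to K(\mathbb R)\to K(\cat{LCA})$.
\end{theoremannounce}

See \cite[Theorem 3.4]{Cl1}. Braunling \cite{Br1} found a second proof and extended the result to modules over the integers of a number field. Orders are treated in \cite{BHR}. In degree one the theorem gives $K_1(\cat{LCA})\cong\mathbb R_{>0}$, and Braunling showed that Haar measure is in fact the universal determinant functor on $\cat{LCA}$ \cite{Br2}.

Haar measure does not need commutativity. It exists on every locally compact group, it is multiplicative in extensions, and it restricts to open subgroups. We compute the $K$-theory that has these three properties built in.

Let $\cat{LC}$ be the category of all locally compact groups. Its opposite is a Waldhausen category whose exact sequences are the group extensions. We write $K$ for $K$-theory with the isomorphisms as weak equivalences, and $\Ko$ for $K$-theory with the open embeddings as weak equivalences. Let $\cat{CLie}$ denote the compact Lie groups and $\cat{LieAlg}$ the finite-dimensional real Lie algebras.

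\begin{theorem}\label{A}
The Lie algebra functor fits into a fiber sequence of spectra
\[
K(\cat{CLie})\longrightarrow K(\cat{LieAlg})\longrightarrow \Ko(\cat{LC}).
\]
For the subcategory $\cat{Pro}$ of locally compact pro-Lie groups, the map $K(\cat{Pro})\to\Ko(\cat{LC})$ is an equivalence.
\end{theorem}

Compact abelian Lie groups are dual to finitely generated abelian groups, and abelian Lie algebras are vector spaces. So the abelian version of this sequence is Clausen's. We determine everything that comes on top of it.

\begin{theorem}\label{B}
There is an equivalence
\[
\Ko(\cat{LC})\simeq K(\cat{LCA})\ \oplus\ \bigoplus_{S}\Sigma\,\Sigma^\infty_+B\Aut(S)\ \oplus\ \bigoplus_{\g}\Sigma^\infty_+B\Aut(\g).
\]
Here $S$ runs through the non-abelian finite simple groups, $\g$ through the non-compact simple real Lie algebras, and $\Aut(\g)$ is discrete. For the subcategories of solvable and of totally disconnected groups,
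\[
\Ko(\cat{LC}_{sol})\simeq K(\cat{LCA}),\qquad
\Ko(\cat{LC}_{td})\simeq\bigoplus_p\Sigma K(\mathbb F_p)\oplus\bigoplus_S\Sigma\,\Sigma^\infty_+B\Aut(S).
\]
\end{theorem}

In particular, $\Ko_0(\cat{LC})$ is free on the non-compact simple Lie algebras, and
\[
\Ko_1(\cat{LC})\cong\mathbb R_{>0}\oplus\bigoplus_S\mathbb Z\oplus\bigoplus_\g\bigl(\mathbb Z/2\oplus\Out(\g)^{ab}\bigr).
\]
The first coordinate of an automorphism is its effect on Haar measure. The coordinate at $S$ counts the composition factors $S$ that it moves across a compact subgroup; see \S\ref{haar}.

A non-compact simple real Lie group thus differs from the additive group of its Lie algebra already in $\Ko_0$. Over $\mathbb Q_p$ there is no such difference in any degree.

\begin{theorem}\label{C}
Let $G$ be a $p$-adic Lie group. The two maps $B\Aut(G)\to\Omega^\infty\Ko(\cat{LC}_{td})$ defined by $G$ and by the additive group of its Lie algebra are homotopic.
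\end{theorem}

This is a $K$-theoretic counterpart of the linearization of dualizing spheres, conjectured in \cite{BGHS} and proved in \cite{Cl2}. Our proof is independent of that result.

The proofs in \cite{Cl1,Br1} pass through derived categories, which are not available here. We keep their two Eilenberg swindles, one for compact and one for discrete groups; Clausen credits this idea to Lurie. We replace localization by a resolution using chains of compact subgroups. It is modelled on the chains of lattices in Tate objects of \cite{BGW}; see also \cite{Sa}. The difficulty is that a compact subgroup need not be normal in a larger one. The solution of Hilbert's fifth problem shows that there are still enough normal chains:

\begin{theorem}\label{D}
For every locally compact group $G$, the complex $N(G)$ of normal chains of lattices (Definition \ref{lattice}) is contractible.
\end{theorem}

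Our results are weaker than those of \cite{Cl1,Br1} in two respects. We treat only connective $K$-theory, rather than all localizing invariants. Also, with isomorphisms as weak equivalences we compute $K(\cat{Pro})$, but for $K(\cat{LC})$ we obtain only a direct summand.

\medskip
\textit{Conventions:} Groups are Hausdorff and locally compact, of cardinality at most a fixed infinite cardinal $\kappa=\kappa^{\aleph_0}$. Homomorphisms are continuous, and a \emph{quotient map} is an open surjection. Lie groups may have any number of components, so discrete groups are Lie. A group is \emph{pro-Lie} if it has arbitrarily small compact normal subgroups with Lie quotient. The identity component of $G$ is $G^0$. For the $S_\bullet$-construction we follow \cite{Wa}, and we suppress the usual choices of subquotients.

\section{The category of locally compact groups}

\begin{definition}
A non-empty class $\cat C$ of groups is \emph{admissible} if it is closed under closed normal subgroups, under quotients, and under fiber products $G\times_QH$ in which $G\to Q$ is a quotient map. We regard $\cat C$ as a full subcategory of $\cat{LC}$, and call the quotient maps \emph{fibrations}.
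\end{definition}

\begin{lemma}
For admissible $\cat C$, the opposite category is a Waldhausen category. Its cofibrations are the fibrations of $\cat C$. As weak equivalences one may take either the isomorphisms or the open embeddings.
\end{lemma}

\begin{proof}
Quotient maps are stable under composition and base change. Only the gluing axiom for open embeddings remains. Suppose that $G'\to Q'\leftarrow H'$ maps to $G\to Q\leftarrow H$ by open embeddings. Then $G'\times H'$ is open in $G\times H$. It meets $G\times_QH$ exactly in $G'\times_{Q'}H'$, because $Q'\to Q$ is injective.
\end{proof}

This defines $K(\cat C)$ and $\Ko(\cat C)$. The same definition, with surjections and isomorphisms, gives $K(\cat{LieAlg})$. We use the letter $i$ for isomorphisms and $w$ for a general class of weak equivalences.

An object of $S_m\cat C$ is a \emph{filtered group}: a group $G$ with closed normal subgroups $1=G_0\le\dots\le G_m=G$. For $\Ko$, a weak equivalence in $S_m\cat C$ is an open embedding $G'\to G$ with $G'_j=G'\cap G_j$ for all $j$.

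Until the end of \S\ref{main} we fix one of the four classes
\[
\cat E=\cat{LC},\quad \cat{LC}_{sol},\quad \cat{LCA},\quad \cat{LC}_{td},
\]
and tacitly intersect all other classes with $\cat E$. Thus $\cat{LieAlg}$ now means the Lie algebras of the Lie groups in $\cat E$. Besides $\cat{CLie}$ and $\cat{Pro}$, we use the classes $\cat{Cpt}$, $\cat{Disc}$, $\cat{Fin}$ and $\cat{Lie}$ of compact, discrete, finite and Lie groups. All of them are closed under closed subgroups, quotients and finite products, so they are admissible.

We use the following standard facts.
\begin{enumerate}
\item[(F1)] A morphism of extensions which is a quotient map on the kernels and on the quotients is a quotient map.
\item[(F2)] If $N$ is closed normal and $L$ is compact normal in $G$, then $NL$ is closed and $N/(N\cap L)\cong NL/L$.
\item[(F3)] A group with an injective homomorphism to a Lie group is a Lie group.
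\item[(F4)] Every group has an open subgroup $H$ with $H/H^0$ compact, and every such $H$ is pro-Lie. This is the Gleason--Yamabe theorem \cite[\S4.6]{MZ}.
\end{enumerate}

Waldhausen's additivity theorem \cite[1.3.2, 1.4.2]{Wa} takes the following form. Let $F'\to F\to F''$ be a sequence of exact functors which is an extension on each object. Suppose that $F(X)\to F(Y)\times_{F''(Y)}F''(X)$ is a fibration for every fibration $X\to Y$. Then $F$ induces the sum of the maps induced by $F'$ and $F''$. The condition on fibrations follows from (F1) in all our applications, since $F'(X)\to F'(Y)$ is a fibration.

\begin{lemma}\label{swindle}
We have $K(\cat{Cpt})=0$ and $K(\cat{Disc})=0$.
\end{lemma}

\begin{proof}
Let $E(G)$ be the countable power of $G$ in the compact case, and the restricted countable power in the discrete case. Then $E$ is exact, and $G\times E(G)\cong E(G)$ naturally. So the identity induces zero.
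\end{proof}

\begin{example}
Take $G=\mathrm{PSL}_2(\mathbb Q_p)$. It is simple, so it has no compact open normal subgroup and cannot be reduced to Lemma \ref{swindle} by extensions. Moreover, the stabilizers of two adjacent vertices of its tree generate $G$, so they have no non-trivial common normal subgroup. The next section has to deal with both problems.
\end{example}

\section{Setting up the complex of lattices}

\begin{definition}\label{lattice}
A \emph{lattice} in $G$ is a compact subgroup $L$ whose normalizer $N_G(L)$ is open and for which $N_G(L)/L$ is a Lie group. Let $N(G)$ be the ordered simplicial complex whose simplices are the chains of lattices $L_0\le\dots\le L_n$ in which $L_n$ normalizes every $L_j$.
\end{definition}

The word is used as for Tate objects, not in the sense of discrete subgroups. In a totally disconnected group the lattices are the compact open subgroups. By (F4), every group has a lattice.

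\begin{lemma}\label{shrink}
Let $L,M_1,\dots,M_r$ be lattices in $G$. There is a lattice contained in all of them and normalized by $L$.
\end{lemma}

\begin{proof}
Let $H\le N_G(L)$ be the preimage of $(N_G(L)/L)^0$. It is open, it contains $L$, and $H/H^0$ is compact. By (F4) it has arbitrarily small compact normal subgroups with Lie quotient. These are lattices in $G$ normalized by $L$. For any lattice $M$, the group $N_G(M)/M$ has no small subgroups, so all sufficiently small subgroups of $G$ lie in $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
We show that the inclusion of a finite subcomplex $Y$ is null-homotopic. Write $b(\sigma)$ and $t(\sigma)$ for the smallest and the largest vertex of a simplex $\sigma$. Fix a lattice $M$. By Lemma \ref{shrink} and induction on the dimension, choose for each simplex $\sigma$ of $Y$ a lattice $L_\sigma$ such that
\begin{itemize}
\item $L_\sigma$ is normalized by $t(\sigma)$;
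\item $L_\sigma$ is contained in $M$, in $b(\sigma)$, and in $L_\tau$ for every proper face $\tau$ of $\sigma$.
\end{itemize}

Give $Y\times[0,1]$ the standard triangulation with $Y$ at one end and its barycentric subdivision at the other. A simplex is spanned by the barycenters of simplices $\sigma_0\subsetneq\dots\subsetneq\sigma_k$ and by a possibly empty face $\tau\subseteq\sigma_0$; the list of barycenters may also be empty. Keep the vertices of $Y$, and send the barycenter of $\sigma$ to $L_\sigma$. The simplex goes to the chain
\[
L_{\sigma_k}\le\dots\le L_{\sigma_0}\le b(\tau)\le\dots\le t(\tau).
\]
The largest term lies in $t(\sigma_j)$ for every $j$, so it normalizes $L_{\sigma_j}$. Hence the chain is a simplex of $N(G)$. This homotopy moves $Y$ into the full subcomplex on the vertices $L_\sigma$.

Now choose a lattice $L$ normalized by $M$ and contained in every $L_\sigma$. Each $L_\sigma$ lies in $M$ and so normalizes $L$. Therefore $N(G)$ contains the cone on this subcomplex with apex $L$.
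\end{proof}

The next result takes the place of the localization theorem. We use it four times.

\begin{proposition}\label{glue}
Let $\cat A,\cat B\subseteq\cat C$ be admissible classes, where $\cat A$ consists of compact groups. Suppose that one of the following holds.
\begin{enumerate}
\item $K^?=K$, and for each $G\in\cat C$ the poset of closed normal subgroups $L$ with $L\in\cat A$ and $G/L\in\cat B$ is non-empty and directed, upwards or downwards.
\item $K^?=\Ko$ and $(\cat A,\cat B,\cat C)=(\cat{Cpt},\cat{Lie},\cat E)$.
\end{enumerate}
Then the inclusions give a fiber sequence
\[
K(\cat A\cap\cat B)\xrightarrow{\ (1,-1)\ }K(\cat A)\oplus K^?(\cat B)\longrightarrow K^?(\cat C),
\]
natural in the three classes.
\end{proposition}

\begin{proof}
Put $\cat D=\cat A\cap\cat B$.

(Step 1) Let $\cat P_n$ be the category of tuples $(G;L_0\le\dots\le L_n)$, where $G\in\cat C$ and the $L_j$ are closed normal subgroups with $L_j\in\cat A$ and $G/L_j\in\cat B$. Morphisms are homomorphisms carrying $L_j$ into $L'_j$. A morphism is a fibration, respectively a weak equivalence, if it is one in $\cat C$ and maps each $L_j$ onto $L'_j$.

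Fiber products along fibrations are formed termwise. Indeed, let $G\to Q$ be a fibration with kernel $N$, and put $P=G\times_QH$ and $L_j^P=L_j^G\times_{L_j^Q}L_j^H$. The group
\[
G/L^G_j\times_{Q/L^Q_j}H/L^H_j
\]
is an extension of $H/L_j^H$ by $NL_j^G/L_j^G$. By (F1) and (F2), $P$ maps to it by a quotient map, and the kernel is $L^P_j$. Thus $\cat P_n^{op}$ is a Waldhausen category. The same argument shows that $L_0$, $L_j/L_{j-1}$ and $G/L_n$ are exact functors to $\cat A$, $\cat D$ and $\cat B$. The first two kinds send weak equivalences to isomorphisms.

The identity of $\cat P_n$ is an iterated extension of the exact functors
\[
(L_0;L_0,\dots,L_0),\qquad (L_j/L_{j-1};1,\dots,1,L_j/L_{j-1},\dots,L_j/L_{j-1}),\qquad (G/L_n;1,\dots,1).
\]
In the middle one the first non-trivial entry has index $j$. Additivity gives
\begin{equation}\label{split}
K(\cat P_n)\simeq K(\cat A)\oplus K(\cat D)^n\oplus K^?(\cat B).
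\end{equation}

(Step 2) Omitting and repeating the $L_j$ makes $\cat P_\bullet$ simplicial. Sending a tuple to the filtered group $L_n/L_0$ is a simplicial exact functor $\cat P_\bullet\to S_\bullet\cat D$. By \eqref{split}, the sequence
\[
K(\cat P_0)\longrightarrow K(\cat P_n)\longrightarrow K(S_n\cat D)\simeq K(\cat D)^n
\]
is a split fiber sequence for each $n$. Realization gives a fiber sequence
\begin{equation}\label{real}
K(\cat P_0)\longrightarrow|K(\cat P_\bullet)|\longrightarrow|K(S_\bullet\cat D)|\simeq\Sigma K(\cat D).
\end{equation}
The last equivalence is the inclusion of the $1$-skeleton \cite[1.5.3]{Wa}. So the resulting map $K(\cat D)\to K(\cat P_0)$ is the difference of the two faces on the objects $(D;1\le D)$. These faces are $(D;D)$ and $(D;1)$. Under \eqref{split} their difference is $(1,-1)$.

(Step 3) It remains to prove that forgetting the $L_j$ gives an equivalence $|K(\cat P_\bullet)|\to K^?(\cat C)$. It is enough to show that
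\[
|[n]\mapsto wS_m\cat P_n|\longrightarrow|wS_m\cat C|
\]
is an equivalence for each $m$. By (F2), a chain $L_\bullet$ in $G$ induces such a chain in each closed normal subgroup and each quotient. An object of $S_m\cat P_n$ is therefore just a filtered group together with a chain $L_\bullet$ in its total group.

The space $|wS_m\cat P_n|$ is the homotopy colimit, over the objects $G$ of $wS_m\cat C$, of the comma categories $wS_m\cat P_n/G$. This description is natural in $n$; it is the argument of Quillen's Theorem A \cite{Qu}. So it suffices to show that $|[n]\mapsto wS_m\cat P_n/G|$ is contractible.

In case (1) this space is the nerve of the given directed poset. In case (2) the comma category is equivalent to the poset of pairs $(G',L_\bullet)$, where $G'\le G$ is open and $(G';L_\bullet)\in\cat P_n$. Morphisms enlarge $G'$ and fix $L_\bullet$. A chain $L_\bullet$ occurs exactly when it is a simplex of $N(G)$, possibly degenerate. Its component then has the terminal object $G'=\bigcap_jN_G(L_j)$. So the space is equivalent to $N(G)$, and Theorem \ref{D} applies.
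\end{proof}

\section{Proof of the main theorems}\label{main}

We first pass from Lie groups to Lie algebras.

\begin{lemma}\label{lie}
The maps $K(\cat{Lie})\to\Ko(\cat{Lie})\to K(\cat{LieAlg})$ are equivalences.
\end{lemma}

\begin{proof}
(Step 1) Let $\cat O_n$ be the category of chains $H_0\le\dots\le H_n$ of Lie groups, each open and normal in $H_n$. Fibrations are termwise quotient maps, and weak equivalences are isomorphisms. Apply additivity to $H_0\to H_\bullet\to H_\bullet/H_0$. The last functor takes values in chains of discrete groups, so it induces zero by the swindle of Lemma \ref{swindle}. Hence the degeneracy $K(\cat{Lie})\to K(\cat O_n)$ is an equivalence, and $K(\cat{Lie})\simeq|K(\cat O_\bullet)|$.

Fix $m$. Let $\cat W_n$ be the groupoid of all chains of $n$ composable open embeddings in $wS_m\cat{Lie}$. Then $|\cat W_\bullet|\simeq|wS_m\cat{Lie}|$, and $iS_m\cat O_n$ is a full subgroupoid of $\cat W_n$. The chains
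\[
H_0^0\le\dots\le H_j^0\le H_j\le\dots\le H_n,
\]
with the induced filtrations, define a simplicial homotopy on both simplicial groupoids. It deforms each of them onto the chains of connected groups. So their realizations agree, and the first map is an equivalence.

(Step 2) Call a quotient map with discrete kernel a \emph{covering}. Let $\cat V_n$ be the category of chains of coverings $G(0)\to\dots\to G(n)$ of Lie groups. Fibrations are termwise quotient maps which are also surjective on the kernels of $G(0)\to G(j)$. Weak equivalences are termwise open embeddings. Fiber products along fibrations are termwise, as in Proposition \ref{glue}.

The identity of $\cat V_n$ is an extension of the constant chain $G(n)$ by the chain of kernels of $G(j)\to G(n)$. These kernels are discrete, so the map from the trivial chain to them is a natural weak equivalence. By additivity, the degeneracy $\Ko(\cat{Lie})\to K(\cat V_n)$ is an equivalence. Hence $\Ko(\cat{Lie})\simeq|K(\cat V_\bullet)|$.

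Fix $m$ again. An object of $S_m\cat V_n$ is a chain of maps of filtered groups which are coverings on every step of the filtration. We call such maps \emph{filtered coverings}. For a filtered Lie group $G$, let $UG$ be the simply connected group with the same Lie algebra. Filter it by the connected normal subgroups $(UG)_j$ with the Lie algebras of the $G_j$; these subgroups are closed. Let $G^\delta$ be $G$ with the discrete topology, and put
\[
TG=UG\rtimes G^\delta,\qquad (TG)_j=(UG)_j\rtimes G_j^\delta .
\]
The subgroup $(TG)_j$ is normal, because $G_j$ acts trivially on the Lie algebra of $G/G_j$, hence on $UG/(UG)_j$. The groups $UG$ and $TG$ lie in $\cat E$.

The functor $T$ preserves filtered coverings and weak equivalences, and $U$ turns both into isomorphisms. There are natural maps
\[
UG\longrightarrow TG\longrightarrow G.
\]
The first is a weak equivalence. The second is multiplication, and it is a filtered covering. On $|[n]\mapsto wS_m\cat V_n|$, the first gives a homotopy from $U$ to $T$. The second gives one from $T$ to the identity, through the chains
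\[
TG(0)\to\dots\to TG(j)\to G(j)\to\dots\to G(n).
\]
Now $U$ is the Lie algebra functor followed by integration. Integration followed by the Lie algebra functor is isomorphic to the identity. So the Lie algebra functor is a homotopy equivalence from this space to $|iS_m\cat{LieAlg}|$.
\end{proof}

\begin{theorem}\label{seq}
For each of the four classes $\cat E$ there is a natural fiber sequence
\[
K(\cat{CLie})\longrightarrow K(\cat{LieAlg})\longrightarrow\Ko(\cat E)\xrightarrow{\ \partial\ }\Sigma K(\cat{CLie}),
\]
and $K(\cat{Pro})\to\Ko(\cat E)$ is an equivalence.
\end{theorem}

\begin{proof}
The sequence is Proposition \ref{glue}(2), simplified by Lemmas \ref{swindle} and \ref{lie}. For the second claim apply Proposition \ref{glue}(1) to $(\cat{Cpt},\cat{Lie},\cat{Pro})$. The poset is directed downwards, since $G/(L\cap L')$ is a Lie group by (F3). We get a fiber sequence $K(\cat{CLie})\to K(\cat{Lie})\to K(\cat{Pro})$. It maps to the first one by equivalences on the first two terms.
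\end{proof}

This proves Theorem \ref{A}. All abelian groups are pro-Lie, so it also gives $K(\cat{LCA})\simeq\Ko(\cat{LCA})$.

We now compute the two other terms. For a set $\mathcal X$ of pairwise non-isomorphic objects, abbreviate
\[
\mathbb S[\mathcal X]=\bigoplus_{X\in\mathcal X}\Sigma^\infty_+B\Aut(X).
\]
Let $\mathcal F$ be a set of representatives of the non-abelian finite simple groups in $\cat E$. Let $\mathcal L_c$ and $\mathcal L_{nc}$ be the same for the compact and the non-compact simple Lie algebras in $\cat{LieAlg}$. A superscript $ab$ on a class denotes its abelian objects.

\begin{lemma}\label{dev}
The inclusions induce equivalences
\[
K(\cat{Fin}^{ab})\oplus\mathbb S[\mathcal F]\simeq K(\cat{Fin}),\qquad
K(\cat{LieAlg}^{ab})\oplus\mathbb S[\mathcal L_c]\oplus\mathbb S[\mathcal L_{nc}]\simeq K(\cat{LieAlg}).
\]
\end{lemma}

\begin{proof}
We use a rank filtration in the manner of \cite{Ro}; the contraction by the socle is familiar from subgroup lattices, cf.\ \cite{KT}. Let $\cat C$ be $\cat{Fin}$, $\cat{Fin}^{ab}$ or $\cat{LieAlg}$. Let $\cat R\subseteq\cat C$ consist of the finite products of simple objects, where abelian simple objects are allowed. It is closed under normal subobjects and quotients. Its fibrations are projections onto direct factors, so it is closed under the relevant fiber products.

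Filter $|iS_\bullet\cat C|$ by the order, or the dimension, of the total object. For $r$ larger than the size of the trivial object, the $r$-th quotient is
\[
\bigvee_{G\text{ of size }r}E\Aut(G)_+\wedge_{\Aut(G)}D(G).
\]
Here $D(G)$ is the nerve of the poset of normal subobjects of $G$, modulo the chains that omit $1$ or $G$. So $D(G)$ is the double suspension of the poset of proper non-trivial normal subobjects. For $G\in\cat R$ the same summand occurs in the filtration of $|iS_\bullet\cat R|$.

Suppose $G\notin\cat R$, and let $Z$ be the product of its minimal normal subobjects. It is a direct product of some of them. If $Z$ were $G$, these would be direct factors and hence simple. So $Z$ is proper. It meets every non-trivial normal subobject $N$ non-trivially. The inequalities $N\ge N\cap Z\le Z$ therefore contract the poset, and $D(G)$ is contractible.

Thus $|iS_\bullet\cat R|\to|iS_\bullet\cat C|$ is a homology equivalence of connected $H$-spaces, hence an equivalence.

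An object of $\cat R$ is uniquely the product of an abelian object and of non-abelian simple factors. A normal subobject is the product of a subobject of the first and of some of the others. So $iS_\bullet\cat R$ is the product of $iS_\bullet\cat R^{ab}$ with the bar construction of the free symmetric monoidal groupoid on the non-abelian simple objects. By the Barratt--Priddy--Quillen theorem \cite{Se}, \cite[1.8]{Wa}, the latter contributes the stated suspension spectra. Finally $\cat R^{ab}$ is the same for $\cat{Fin}$ and $\cat{Fin}^{ab}$, and for Lie algebras it is $\cat{LieAlg}^{ab}$.
\end{proof}

\begin{lemma}\label{clie}
The inclusions induce an equivalence
\[
K(\cat{CLie}^{ab})\oplus\mathbb S[\mathcal F]\oplus\mathbb S[\mathcal L_c]\simeq K(\cat{CLie}),
\]
where a compact simple Lie algebra stands for its adjoint group.
\end{lemma}

\begin{proof}
(Step 1) For a compact Lie group put $G^{ss}=[G^0,G^0]$. Let $\cat C'$ be the class of those $G$ for which $G^{ss}$ has trivial center. Then $G^{ss}$ is a product of simple groups, and its closed normal subgroups are subproducts. For a closed normal subgroup $N$ of $G\in\cat C'$, it follows that
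\[
N\cap G^{ss}=N^{ss},\qquad (G/N)^{ss}=G^{ss}/N^{ss}.
\]
Let $P=G\times_QH$ with $Q=G/N$ and $H\in\cat C'$. Then $P^{ss}$ lies in $G^{ss}\times_{Q^{ss}}H^{ss}$, contains $N^{ss}$, and maps onto $H^{ss}$. So the two groups are equal, and they have trivial center. Hence $\cat C'$ is admissible, and $G^{ss}$ and $G/G^{ss}$ are exact functors on it.

Let $G$ be any compact Lie group. The finite normal subgroups $L$ with $G/L\in\cat C'$ are directed upwards, and the center of $G^{ss}$ is one of them. Proposition \ref{glue}(1) for $(\cat{Fin},\cat C',\cat{CLie})$ gives $K(\cat C')\simeq K(\cat{CLie})$, since $\cat{Fin}\subseteq\cat C'$.

(Step 2) Let $\cat T$ be the class of compact Lie groups whose identity component is a torus. It is admissible. Additivity for $G^{ss}\to G\to G/G^{ss}$ splits $K(\cat C')$ into $K(\cat T)$ and the $K$-theory of the compact connected groups with trivial center. The latter is $\mathbb S[\mathcal L_c]$, as at the end of the previous proof.

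(Step 3) Apply Proposition \ref{glue}(1) to $(\cat{CLie}^{ab},\cat{Fin},\cat T)$. The poset has the least element $G^0$. So $K(\cat T)$ is the pushout of $K(\cat{CLie}^{ab})$ and $K(\cat{Fin})$ along $K(\cat{Fin}^{ab})$. By Lemma \ref{dev} this is $K(\cat{CLie}^{ab})\oplus\mathbb S[\mathcal F]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The decompositions in Lemmas \ref{dev} and \ref{clie} are induced by inclusion functors. So the first map of Theorem \ref{seq} is the direct sum of
\[
K(\cat{CLie}^{ab})\to K(\cat{LieAlg}^{ab}),\qquad
\mathbb S[\mathcal F]\to0,\qquad
\mathbb S[\mathcal L_c]\xrightarrow{\ \sim\ }\mathbb S[\mathcal L_c],\qquad
0\to\mathbb S[\mathcal L_{nc}].
\]
For $\cat E=\cat{LC}$ or $\cat{LC}_{sol}$, the cofiber of the first of these maps is $K(\cat{LCA})$, by Theorem \ref{seq} for abelian groups. By naturality this summand is included by the functor $\cat{LCA}\subseteq\cat E$. For solvable groups the other summands vanish.

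For $\cat E=\cat{LC}_{td}$ all Lie algebras are zero, so $\partial$ is an equivalence
\begin{equation}\label{td}
\Ko(\cat{LC}_{td})\simeq\Sigma K(\cat{Fin}).
\end{equation}
Now use Lemma \ref{dev} and Quillen's d\'evissage $K(\cat{Fin}^{ab})\simeq\bigoplus_pK(\mathbb F_p)$ \cite{Qu}.
\end{proof}

\section{Haar measure}\label{haar}

A group $G\in\cat E$ with an action of a discrete group $\Gamma$ defines a map $B\Gamma\to\Omega^\infty\Ko(\cat E)$. We call it the \emph{class} of $G$. Its boundary is explicit.

\begin{lemma}\label{index}
Under the identification $\Omega^\infty\Sigma K(\cat{CLie})\simeq|iS_\bullet\cat{CLie}|$, the composite of the class of $G$ with $\partial$ is
\[
B\Gamma\xleftarrow{\ \sim\ }N(G)_{h\Gamma}\longrightarrow|iS_\bullet\cat{CLie}|,\qquad
(L_0\le\dots\le L_n)\longmapsto(L_j/L_0)_j.
\]
\end{lemma}

\begin{proof}
The map $\partial$ is the second arrow of \eqref{real}. The simplicial comma category $w\cat P_\bullet/G$ is contractible and carries an action of $\Gamma$. Its homotopy orbits map to $|w\cat P_\bullet|$, and this lifts the class of $G$ to $|K(\cat P_\bullet)|$. The further map to $|iS_\bullet\cat{CLie}|$ depends only on the chain $L_\bullet$. So it factors through the equivariant equivalence $w\cat P_\bullet/G\to N(G)$, by the stated formula.
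\end{proof}

Let $S$ be a non-abelian finite simple group. For a compact Lie group $C$, let $m_S(C)$ be the multiplicity of $S$ as a composition factor of $\pi_0C$. It is additive in extensions $1\to C'\to C\to C''\to1$, since the kernel of $\pi_0C'\to\pi_0C$ is abelian.

For $\alpha\in\Aut(G)$, choose a lattice $L$ and an edge path from $L$ to $\alpha(L)$ in $N(G)$. Give an edge $L'\le L''$ the weight $m_S(L''/L')$ if the path goes up, and the negative of this if it goes down. Let $\Delta_S(\alpha)$ be the sum of the weights. By Theorem \ref{D} it does not depend on the choices. Counting composition factors in this way is a familiar device for totally disconnected groups; compare \cite{GW}. The point here is that only a few signs are needed beyond these counts and Haar measure.

\begin{corollary}\label{K1}
The group $\Ko_0(\cat{LC})$ is free on the non-compact simple real Lie algebras. There is an isomorphism
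\[
\Ko_1(\cat{LC})\cong\mathbb R_{>0}\oplus\bigoplus_S\mathbb Z\oplus\bigoplus_{\g\in\mathcal L_{nc}}\bigl(\mathbb Z/2\oplus\Out(\g)^{ab}\bigr).
\]
It sends an automorphism $\alpha$ to its modulus in the first coordinate, and to $\Delta_S(\alpha)$ in the coordinate at $S$. On $\cat{LC}_{sol}$, Haar measure is the universal determinant functor inverting open embeddings.
\end{corollary}

\begin{proof}
By Clausen's sequence, $K_0(\cat{LCA})=0$ and $K_1(\cat{LCA})=\mathbb R^\times/\{\pm1\}$. The first two homotopy groups of $\Sigma^\infty_+BA$ are $\mathbb Z$ and $\mathbb Z/2\oplus A^{ab}$. The identity component of $\Aut(\g)$ is perfect, so $\Aut(\g)^{ab}=\Out(\g)^{ab}$. Theorem \ref{B} now gives the groups.

Assign to $G$ the $\mathbb R_{>0}$-torsor of its left Haar measures. Integration along fibers and restriction to open subgroups make this a determinant functor. It therefore defines a homomorphism $\Ko_1(\cat{LC})\to\mathbb R_{>0}$ which sends an automorphism to its modulus \cite{MTW}. This is an isomorphism on the summand $K_1(\cat{LCA})$, so it can serve as the first coordinate.

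The coordinate at $S$ is $\partial$ followed by the projection of $K_0(\cat{CLie})$ onto $\mathbb Z[S]$. That projection is $m_S$, as one sees on the summands of Lemma \ref{clie}. By Lemma \ref{index} the coordinate is $\Delta_S$, up to a sign independent of $\alpha$, which we absorb into the isomorphism.

Finally, the target of the universal determinant functor has homotopy groups $\Ko_0$ and $\Ko_1$ \cite{MTW}. For solvable groups these are $0$ and $\mathbb R_{>0}$, and Haar measure induces isomorphisms on both.
\end{proof}

\begin{example}
For a finite group $A$, let $s_A$ be the shift of $\bigoplus_{j<0}A\times\prod_{j\ge0}A$, in the direction that enlarges the second factor. Then $s_{A_5}\times s_{\mathbb Z/60}^{-1}$ preserves Haar measure, but $\Delta_{A_5}$ takes the value $1$ on it. So Haar measure is not universal, even for totally disconnected groups.
\end{example}

\section{Comparison with the Lie algebra}

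Let $G$ be a $p$-adic Lie group with Lie algebra $\g$. The group $\Gamma=\Aut(G)$ acts on $\g$ by derivatives.

Call a compact open $\mathbb Z_p$-submodule $L\subset\g$ \emph{deep} if $[L,L]\subseteq p^2L$. If $L$ and $L'$ are deep, so are $pL$ and $L\cap L'$. We use the following facts from \cite[Ch.~II \S8, Ch.~III \S4]{Bo}. The coefficients of the degree $k$ part of the Baker--Campbell--Hausdorff series have valuation at least $-(k-1)/(p-1)$. So this series defines a group law $*$ on a deep $L$, and
\begin{equation}\label{bch}
x*y\equiv x+y\pmod{pL}.
\end{equation}
For sufficiently small $L$ there is an open embedding $e\colon(L,*)\to G$ whose derivative is the identity. Any two such embeddings agree near $0$.

\begin{proof}[Proof of Theorem \ref{C}]
Let $N'$ be the following ordered simplicial complex. Its vertices are the pairs $(L,e)$ with $L$ deep and $e$ as above. Its simplices are the chains $L_0\subseteq\dots\subseteq L_n$ such that $pL_n\subseteq L_0$ and the embeddings are restrictions of one another. The group $\Gamma$ acts on $N'$.

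(Step 1) We show that $N'$ is contractible. Let $Y$ be a finite subcomplex. In what follows the embeddings are always obtained by restriction. For a simplex $L_\bullet$ and each $j$, the chain
\[
pL_j\subseteq\dots\subseteq pL_n\subseteq L_0\subseteq\dots\subseteq L_j
\]
is again a simplex. These simplices give a homotopy from the inclusion of $Y$ to the map $L\mapsto pL$. Repeating this, we may assume that all vertices of $Y$ lie in one deep submodule $M$.

Put $f_k(L)=L\cap p^kM$, so that $f_0$ is the inclusion. The chains
\[
f_{k+1}(L_0)\subseteq\dots\subseteq f_{k+1}(L_j)\subseteq f_k(L_j)\subseteq\dots\subseteq f_k(L_n)
\]
are simplices, because $p(L_n\cap p^kM)\subseteq L_0\cap p^{k+1}M$. They give a homotopy from $f_k$ to $f_{k+1}$. For large $k$, every vertex of $Y$ contains $p^kM$, and the finitely many embeddings agree on it. Then $f_k$ is constant.

(Step 2) By \eqref{bch}, for every simplex of $N'$ the subgroups $e(L_j)$ are normal in $e(L_n)$. Moreover, $e$ induces an isomorphism of filtered groups from the additive group $L_n/L_0$ to $e(L_n)/e(L_0)$. So we have $\Gamma$-equivariant simplicial maps of contractible complexes
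\[
N(G)\longleftarrow N'\longrightarrow N(\g),\qquad e(L)\ \longleftarrow\!\shortmid\ (L,e)\longmapsto L.
\]
The isomorphisms of filtered groups are compatible with $\Gamma$ and with faces. Hence the two resulting maps $N'_{h\Gamma}\to|iS_\bullet\cat{Fin}|$ are homotopic.

By Lemma \ref{index} for $\cat E=\cat{LC}_{td}$, these two maps are the images under $\partial$ of the classes of $G$ and of $\g$. By \eqref{td}, $\partial$ is an equivalence.
\end{proof}

Thus the class of a $p$-adic Lie group in $\Ko(\cat{LC})$ factors through $K(\mathbb Q_p)\to K(\cat{LCA})$. It lies in the abelian summand of Theorem \ref{B}, even when the group is simple.

\end{document}
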